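\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{Phase-Matched X-ray Bell Pairs from a Helicity-Reversing Undulator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Microbunched electrons in a free electron laser (FEL) have been proposed as a source of entangled X-ray photon pairs~\cite{schutzhold,zhang}. The highly entangled pairs predicted for such beams leave together off the axis, where a beam of realistic radius does not radiate coherently. Here we obtain the forward pair amplitude of any periodic undulator in closed form, at any field strength. We show that an undulator whose helicity reverses every $N$ periods emits phase-matched pairs midway between its classical lines. On the axis and at equal frequencies their polarization is exactly a Bell state. The yield per unit length grows as $N^3$, and for large $N$ the amplitude reaches $2/\pi$ of an upper bound valid for all periodic undulators. For an LCLS-type beam of finite radius, the formulas give $1.4\times10^{-3}$ pairs per pulse with concurrence $0.99$ over the whole emission cone, or $1.4\times10^{-2}$ with concurrence $0.98$. These yields are 9 and 90 times the earlier prediction for a beam of zero radius.}

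\bigskip

X-ray photon pairs can be made by down-conversion in crystals~\cite{shwartz}, but absorption makes this difficult for soft X-rays. Free electrons in a periodic field are an alternative. Their two-photon emission has been computed in strong-field QED~\cite{lotstedt,seipt,mackenroth}, and de Vos \emph{et al.} have classified the polarization entanglement for one electron in a laser pulse~\cite{devos}. Sch\"utzhold, Schaller and Habs proposed to enhance the process by microbunching, in a second undulator with a smooth envelope. Scaling the classical FEL yield in a weak-field model, they estimated about $10^{-2}$ pairs per shot from $6\times10^9$ electrons~\cite{schutzhold}. The closest work to ours is that of Zhang \emph{et al.}~\cite{zhang}, who treated a helical undulator at full strength. For $1.1\times10^9$ electrons they found numerically $1.5\times10^{-4}$ pairs per pulse with concurrence $0.99$ in a small off-axis aperture. The entanglement was lost without that aperture.

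In this work, we obtain entanglement, coherent enhancement and separation from classical radiation in a single emission channel. We first reduce the pair amplitude to the classical line amplitudes of the undulator and bound it. We then solve a helicity-reversing undulator that comes close to the bound. Finally, we calculate the yield and concurrence for a beam of finite radius. All derivations are given in Methods.

\section*{Photon pairs from a periodic undulator}

We set $\hbar=c=\epsilon_0=1$. The electrons have energy $E=\gamma m$ and radiate independently. We work at tree level and at leading order in $1/\gamma$ and in the recoil $\omega/E$, with no expansion in the undulator strength. The word ``exact'' refers to this model.

Let $\phi=k_uz$, and describe the undulator by the transverse vector $\bm u(\phi)=-e\bm A_\perp/m$. It has zero mean and period $2\pi/\Omega$. With $\langle\cdot\rangle$ the mean over $\phi$, we define
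\[
K^2=\langle \bm u^2\rangle,\qquad \kappa=\frac{K^2}{1+K^2},\qquad \omega_r=\frac{2\gamma^2k_u}{1+K^2}.
\]
Photon $a=1,2$ has frequency $\omega_a$ and transverse momentum $\bm k_a$. Put $w_a=\omega_a/(2\gamma^2k_u)$, $\bm\Theta_a=\gamma\bm k_a/\omega_a$ and $\bm B_a=\bm u-\bm\Theta_a$. The phase $\psi_a$ of the photon along the trajectory obeys
\begin{equation}\label{eq:psi}
\psi_a'=w_a(1+\bm B_a^2),\qquad \nu_a\equiv\langle\psi_a'\rangle=w_a(1+K^2+\bm\Theta_a^2).
\end{equation}
The classical emission amplitude is proportional to $\int\bm B_ae^{i\psi_a}d\phi$, so it is confined to the lines $\nu_a\in\Omega\mathbb Z$. Away from these lines the equation
\begin{equation}\label{eq:Y}
-i\bm Y_a'+\psi_a'\bm Y_a=2w_a\bm B_a
\end{equation}
has a unique periodic solution.

Pairs are emitted when $\nu_1+\nu_2=W\in\Omega\mathbb Z$. For linear polarizations $i,j\in\{x,y\}$, their amplitude is
\begin{equation}\label{eq:M}
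\begin{aligned}
\mathcal A_{ij}&=-i\frac{e^2}{E}\,\M_{ij}\int dz\,e^{ik_u(\nu_1+\nu_2-W)z},\\
\M_{ij}&=\Big\langle e^{i(\psi_1+\psi_2)}\big[\delta_{ij}-B_{2i}Y_{2j}-Y_{1i}B_{1j}+(1+\bm B_1\!\cdot\!\bm B_2)Y_{1i}Y_{2j}\big]\Big\rangle .
\end{aligned}
\end{equation}
The probability is $|\mathcal A_{ij}|^2\prod_a d\omega_a\,d^2k_a/[(2\pi)^32\omega_a]$. The concurrence~\cite{wootters} of the pair is $\C=2|\det\M|/\|\M\|^2$, where $\|\M\|^2=\sum_{ij}|\M_{ij}|^2$.

On the axis, Eq.~(\ref{eq:M}) can be solved for every undulator. Let $s(\phi)=\int_0^\phi(1+\bm u^2)d\phi'/(1+K^2)$. The classical amplitude of the line $\mu\in\Omega\mathbb Z$ is $\bm c(\mu)=\langle\bm u\,e^{i\mu s}\rangle$, and we find
\begin{equation}\label{eq:axis}
\M_{ij}=\delta_{ij}\langle e^{iWs}\rangle-\frac{2}{1+K^2}\sum_{\mu_1+\mu_2=W}c_i(\mu_1)\,c_j(\mu_2)\,\frac{\nu_1\mu_2+\nu_2\mu_1}{(\nu_1-\mu_1)^2}.
\end{equation}
Apart from the first term, the forward pair amplitude is thus bilinear in the classical line amplitudes at any $K$.

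An ordinary helical undulator has only the lines $\mu=\pm1$ on the axis. The channel $W=1$ of Ref.~\cite{zhang} therefore vanishes there, and the channel $W=2$ gives a product state. Forward entanglement from the second term of Eq.~(\ref{eq:axis}) needs two differently polarized lines. The double pole shows that these lines should lie close to the pair frequency.

This enhancement has a limit. Take $\nu_1=\nu_2=\nu$, and suppose that no on-axis classical line lies closer to $\nu$ than $\delta\cdot\nu$. If the forward pair is maximally entangled, so that $\M$ is $M_0>0$ times a unitary matrix, then for every periodic undulator
\begin{equation}\label{eq:bound}
M_0\le\frac{\kappa}{\delta^2}+1+\kappa .
\end{equation}

\section*{Bell pairs from helicity reversal}

Consider a helical undulator in which one field component changes sign every $N$ periods:
\begin{equation}\label{eq:u}
\bm u=K(\cos\phi,\ f\sin\phi),\qquad f=\operatorname{sgn}\sin\Omega\phi,\qquad \Omega=\frac1{2N}.
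\end{equation}
Seen along the axis, the electron makes $N$ turns on a circle of radius $y_0=K/(\gamma k_u)$ and then $N$ turns on a tangent circle. This is a multi-turn relative of the figure-8 undulator~\cite{tanaka}. Sections of opposite helicity have also been proposed for shaping classical spectra~\cite{kinjo}. Here the reversals supply the wave number $\Omega k_u$, as poling does in a nonlinear crystal.

The on-axis classical spectrum has an $x$-polarized line at $\nu=1$, and $y$-polarized lines at the odd multiples of $\Omega$. We choose $W=2+\Omega$. Photons of equal frequency then lie halfway between the $x$ line at $1$ and the $y$ line at $1+\Omega$. For all $K$ and $N$, Eq.~(\ref{eq:axis}) gives
\begin{equation}\label{eq:G}
\M=\begin{pmatrix}0&G(\nu_1)\\ G(\nu_2)&0\end{pmatrix},\qquad
G(\nu)=\frac{2\kappa\Omega}{\pi W}\sum_{\varsigma=\pm1}\frac{1}{(\nu-\varsigma)^2}\left(\nu+\frac{\varsigma W}{W-2\varsigma}\right).
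\end{equation}
This is the structure of collinear type-II down-conversion~\cite{kiess}. At $\nu_1=\nu_2$ the state is exactly $|\Psi^+\rangle=(|xy\rangle+|yx\rangle)/\sqrt2$, with
\begin{equation}\label{eq:G0}
M_0=G(W/2)=\frac{4\kappa W}{\pi\Omega^2}\left[1+\frac{\Omega^3}{(W+2)^3}\right].
\end{equation}
For $N=10$ and $K=3.7$, $M_0\simeq970$, whereas $\M$ is of order one far from all lines. Since $\delta=\Omega/W$, we have $M_0\simeq(2/\pi)\kappa/\delta^2$ at large $N$. By Eq.~(\ref{eq:bound}), no periodic undulator with the same $K$ and $\delta$ can then exceed this forward spectral rate of degenerate Bell pairs by more than a factor $\pi^2/4$.

We call the photon of higher frequency photon 1, so that a grating separates the two. With $t=(\nu_1-\nu_2)/\Omega$, the on-axis concurrence is
\begin{equation}\label{eq:Ct}
\C=\frac{2G(\nu_1)G(\nu_2)}{G(\nu_1)^2+G(\nu_2)^2}\ \xrightarrow{\ N\gg1\ }\ \frac{(1-t^2)^2}{1+6t^2+t^4}.
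\end{equation}

\section*{Phase-matched microbunch enhancement}

Let the pulse contain $N_e$ electrons, with a flat-top duration $T$ and a Gaussian transverse profile of rms width $\sigma$. It is bunched at frequency $\omega_b$ with bunching factor $b$. Write $\omega_\Sigma=\omega_1+\omega_2$ and $\bm Q=\bm k_1+\bm k_2$. The single-electron probability is multiplied by $N_e+N_e(N_e-1)|F|^2$, where
\begin{equation}\label{eq:F}
F=b\,\operatorname{sinc}\!\big[(\omega_\Sigma-\omega_b)T/2\big]\,e^{-Q^2\sigma^2/2}.
\end{equation}

The enhancement factor given in the main text of Ref.~\cite{zhang} contains only the longitudinal phase, which amounts to $\sigma=0$. In that geometry both photons pass through one hole at $\gamma\theta=0.6$, so $Q\simeq1.6\times10^5\,\mathrm{m}^{-1}$. The factor $e^{-Q^2\sigma^2}$ is then $2\times10^{-5}$ at $\sigma=20\,\mu$m, and below $10^{-28}$ at $\sigma=50\,\mu$m. Coherent emission requires nearly opposite transverse momenta.

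We therefore bunch the beam slightly below the pair resonance, at $\omega_b=(W-\vartheta)\omega_r$ with $2\pi/(\omega_rT)\ll\vartheta\ll\Omega$. The pairs form a narrow cone with $Q\lesssim1/\sigma$. For a long undulator of length $L$, the number of coherent pairs integrated over all directions is
\begin{equation}\label{eq:dN}
\frac{dN_{\rm pair}}{d\omega_1}=\frac{r_e^2N_e^2|b|^2L}{2\gamma^2T\sigma^2\omega_b}\,\overline{\|\M\|^2}\,\big(1-e^{-2\vartheta/\chi}\big),\qquad \chi=\frac1{k_u\omega_b\sigma^2}.
\end{equation}
Here $r_e$ is the classical electron radius, and the bar averages over the cone.

Now accept the band $0<\omega_1-\omega_2<\eta\,\Omega\,\omega_r$, with $\eta\ll1$. To leading order in the small parameters, the yield is
\begin{equation}\label{eq:N}
N_{\rm pair}=\frac{64}{\pi^2}\,\eta\,\kappa^2WN^3\,\frac{r_e^2N_e^2|b|^2L}{\gamma^2T\sigma^2}\,\big(1-e^{-2\vartheta/\chi}\big).
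\end{equation}
To the same order, the mixed polarization state obtained by tracing over this band and the entire cone satisfies
\begin{equation}\label{eq:C}
1-\C\le\frac{8\eta^2}{3}+\frac{8\vartheta\chi}{\Omega^2}+\frac{y_0^2}{\sigma^2}.
\end{equation}
The three terms come from the bandwidth, the emission angles and the offset between the two circles. No selection of directions within the cone is needed.

\section*{Yields for LCLS parameters}

We use the beam energy, charge, current and undulator parameters of Ref.~\cite{zhang}: $5$\,GeV, $180$\,pC, $3.4$\,kA, $\lambda_u=30$\,mm and $K=3.70$. We add $\sigma=50\,\mu$m and $|b|=0.5$. The bunching wavelength is about $1.13$\,nm and the photons have about $550$\,eV. Then $\chi\simeq3.4\times10^{-4}$, $y_0=1.8\,\mu$m, and
\[
N_{\rm pair}\simeq1.49\times10^{-5}\,\eta WN^3|b|^2\,(L/1\,\mathrm m).
\]
A device of $N_u$ periods broadens the condition $\nu_1+\nu_2=W$ into a peak of half-width $1/N_u$, which holds about $90\%$ of the weight. We set $\vartheta=1/N_u$ so that this peak is kinematically allowed. Table~\ref{tab} lists the long-undulator values.

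\begin{table}[htb]
\centering
\begin{tabular}{lcccccc}
\hline\hline
 & $N$ & $L$ (m) & $\eta$ & Directions accepted & $\C$ & Pairs per pulse\\
\hline
Ref.~\cite{zhang}, $\sigma=0$ & -- & 42 & -- & small aperture & 0.99 & $1.5\times10^{-4}$\\
Design A & 10 & 6 & 0.03 & whole cone & 0.99 & $1.4\times10^{-3}$\\
Design B & 15 & 9 & 0.06 & whole cone & 0.98 & $1.4\times10^{-2}$\\
\hline
\end{tabular}
\caption{Eqs.~(\ref{eq:N}) and (\ref{eq:C}) compared with the earlier prediction, which treats each microbunch as a point. The three terms of Eq.~(\ref{eq:C}) are $(2.4,\,5.5,\,1.3)\times10^{-3}$ for A and $(9.6,\,8.3,\,1.3)\times10^{-3}$ for B. The length $L$ excludes the end sections.}
\label{tab}
\end{table}

In design A the cone has a half-angle of $19\,\mu$rad. The accepted band is $0.8$\,eV wide and lies about $13$\,eV from the nearest classical lines. Per unit length and per $|b|^2$, the yield is about 250 times that quoted in Ref.~\cite{zhang}. The refractive phase that the beam imposes on the photons is $0.03$\,rad for A and $0.09$\,rad for B, which supports the independent-electron model.

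The periodic undulator emits no single photons into the accepted modes, but a finite device radiates from its ends. As a rough estimate, abrupt ends would put $4N_e\alpha\kappa\vartheta\eta/(\pi\Omega)\sim3\times10^4$ photons per pulse into the acceptance of design A. Keeping accidental coincidences near one percent requires a suppression of order $10^{-7}$. In Methods we construct ends of length $\ell$ for which this background falls faster than any power of $\ell$.

Our numbers describe an ideal device. We have not analyzed magnet errors, the lengths of practical end sections, or radiation from other beamline elements. Maintaining the bunching requires a relative energy spread below about $1/(4\pi WN_u)\sim10^{-4}$, so a prebunched beam is needed rather than a saturated one.

\section*{Conclusion}

We have expressed the forward two-photon amplitude of any periodic undulator through its classical lines, and bounded the amplitude of Bell pairs. Periodic helicity reversal reaches $2/\pi$ of this bound. It places the entangled pairs in the directions where a beam of finite radius radiates coherently, and at frequencies between the classical lines. The yield exceeds that of Ref.~\cite{zhang} by one to two orders of magnitude at comparable concurrence, although the transverse form factor is now included.

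\section*{Methods}

\paragraph{Pair amplitude.}
We take $z$ as the evolution variable. The conjugate pairs are $(\bm x,\bm p)$ and $(\tau,-E)$, where $\tau$ is the time minus $z$. Let $\bm\theta_a=\bm k_a/\omega_a$. In the Coulomb gauge, an emitted photon has transverse potential $\bm\epsilon_af_a$ and longitudinal potential $-\bm\theta_a\!\cdot\!\bm\epsilon_af_a$, with $f_a=\exp[i(\omega_a\tau-\bm k_a\!\cdot\!\bm x+k_a^2z/2\omega_a)]$. Expanding $E-P_z$ for large $\gamma$ gives
\[
H=\frac{m^2+(\bm p-e\bm A_\perp-e\sum_a\bm\epsilon_af_a)^2}{2E}+e\sum_a\bm\theta_a\!\cdot\!\bm\epsilon_af_a .
\]
In the interaction picture, the one-photon vertex is $V_a(z)=U_ag_a(z)$, where
\[
g_a=-e\,\bm\beta_a\!\cdot\!\bm\epsilon_a\,e^{i\psi_a},\qquad
\bm\beta_a=\frac{\bm p-e\bm A_\perp}{E}-\bm\theta_a,\qquad
\psi_a=\frac{\omega_a}{2}\int^z\!\Big(\frac{m^2}{E^2}+\bm\beta_a^2\Big)dz'.
\]
The operator $U_a=e^{i(\omega_a\tau-\bm k_a\cdot\bm x)}$ lowers $E$ by $\omega_a$ and $\bm p$ by $\bm k_a$. For the reference electron, $\bm p=0$ and $\bm\beta_a=\bm B_a/\gamma$.

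The second-order Dyson term is
\[
-\tfrac12\iint\{V_1(z),V_2(z')\}\,dz\,dz'-\tfrac12\iint\operatorname{sgn}(z-z')\,[V_1(z),V_2(z')]\,dz\,dz'.
\]
These are the on-shell and off-shell parts of Refs.~\cite{seipt,devos}. The first is a product of one-photon amplitudes and vanishes between the lines. The commutator is of first order in $\omega/E$. Spin and operator ordering change each vertex at relative order $\omega/E$, so they affect the commutator only at second order.

With $D_a=-\omega_a\partial_E-\bm k_a\!\cdot\!\partial_{\bm p}$, the commutator is $U_1U_2[(D_2g_1)(z)\,g_2(z')-g_1(z)\,(D_1g_2)(z')]$. Direct differentiation gives
\[
D_a\bm\beta_{a'}=\frac{\omega_a}{E}\bm\beta_a,\qquad
D_2\psi_1=D_1\psi_2=\frac{\omega_1\omega_2}{E}\Lambda,\qquad
\frac{d\Lambda}{dz}=\frac1{\gamma^2}+\bm\beta_1\!\cdot\!\bm\beta_2 .
\]
Omitting $U_1U_2$, the commutator therefore equals $(e^2/E)\,e^{i\psi_1(z)+i\psi_2(z')}$ times
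\[
\omega_2\beta_{2i}(z)\beta_{2j}(z')-\omega_1\beta_{1i}(z)\beta_{1j}(z')+i\omega_1\omega_2[\Lambda(z)-\Lambda(z')]\,\beta_{1i}(z)\beta_{2j}(z').
\]
Define $\bm X_a(z)=\frac12\int\operatorname{sgn}(z-z')\,\bm\beta_ae^{i\psi_a}dz'$, with adiabatic convergence factors. The last term above integrates to $i\omega_1\omega_2\int\Lambda\,\partial_z(X_{1i}X_{2j})\,dz$, which we integrate by parts. Adding the contact term of $H$, we obtain
\[
\mathcal A_{ij}=-\frac{e^2}{E}\int dz\Big[i\delta_{ij}e^{i(\psi_1+\psi_2)}+\omega_2\beta_{2i}X_{2j}e^{i\psi_1}+\omega_1X_{1i}\beta_{1j}e^{i\psi_2}-i\omega_1\omega_2\frac{d\Lambda}{dz}X_{1i}X_{2j}\Big].
\]
The substitution $\omega_a\bm X_a=-i\gamma\bm Y_ae^{i\psi_a}$ gives Eqs.~(\ref{eq:Y}) and (\ref{eq:M}). The recoil expansion requires $\omega/E$ to be small compared with the distance of $\nu_a$ from a line. In our examples these are about $10^{-7}$ and $10^{-2}$.

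\paragraph{Forward direction.}
For $\bm\Theta_a=0$ we have $\psi_a=\nu_as$. We use $s$ as the variable, as is done for classical Thomson spectra~\cite{kharin}. The function $\bm v=\bm u/s'$ has the Fourier series $\sum_\mu\bm c(\mu)e^{-i\mu s}$, and Eq.~(\ref{eq:Y}) is solved by
\[
\bm Y_a=\frac{2}{1+K^2}\sum_\mu\frac{\nu_a\,\bm c(\mu)}{\nu_a-\mu}\,e^{-i\mu s}.
\]
Now $\bm u\,d\phi=\bm v\,ds$ and $(1+\bm u^2)\,d\phi=(1+K^2)\,ds$, so the last three terms of Eq.~(\ref{eq:M}) become means over $s$. They select $\mu_1+\mu_2=W$, for which $\nu_2-\mu_2=-(\nu_1-\mu_1)$. The coefficient of $c_i(\mu_1)c_j(\mu_2)/(1+K^2)$ is
\[
\frac{2(\nu_2-\nu_1)}{\nu_1-\mu_1}-\frac{4\nu_1\nu_2}{(\nu_1-\mu_1)^2}=-\frac{2(\nu_1\mu_2+\nu_2\mu_1)}{(\nu_1-\mu_1)^2}.
\]
This proves Eq.~(\ref{eq:axis}). The result extends by continuity to points of $\Omega\mathbb Z$ at which $\bm c$ vanishes.

\paragraph{Upper bound.}
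Parseval's identity and the concavity of $x/(1+x)$ give
\[
\sum_\mu|\bm c(\mu)|^2=(1+K^2)\Big\langle\frac{\bm u^2}{1+\bm u^2}\Big\rangle\le K^2 .
\]
Since $\bm c(0)=0$ and $\bm c(-\mu)=\bm c(\mu)^*$, each sign of $\mu$ carries at most $K^2/2$. At $\nu_1=\nu_2=\nu$, the numerator in Eq.~(\ref{eq:axis}) is $2\nu^2$. Take the trace norm and use $2|\bm c(\mu_1)||\bm c(\mu_2)|\le|\bm c(\mu_1)|^2+|\bm c(\mu_2)|^2$. The result is
\[
\|\M\|_1\le2+\frac{4}{1+K^2}\sum_\mu\frac{\nu^2|\bm c(\mu)|^2}{(\nu-\mu)^2}\le2+2\kappa\,(\delta^{-2}+1),
\]
where we used $|\nu-\mu|\ge\delta\nu$ for $\mu>0$ and $|\nu-\mu|\ge\nu$ for $\mu<0$. A maximally entangled pair has $\|\M\|_1=2M_0$, which gives Eq.~(\ref{eq:bound}).

\paragraph{Helicity-reversing undulator.}
In Eq.~(\ref{eq:u}), $\bm u^2=K^2$. Hence $s=\phi$, and the first term of Eq.~(\ref{eq:axis}) vanishes. The only nonzero coefficients are $c_x(\pm1)=K/2$ and, for odd $\mu/\Omega$,
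\[
c_y(\mu)=\frac{K}{2\pi N}\int_0^{2\pi N}\sin\phi\;e^{i\mu\phi}d\phi=\frac{2\Omega K}{\pi(1-\mu^2)}.
\]
The number $W/\Omega=4N+1$ is odd, while two lines of equal polarization add up to an even multiple of $\Omega$. Thus $\M_{xx}=\M_{yy}=0$.

In $\M_{xy}$, only $\mu_1=\varsigma=\pm1$ contributes. For these two terms,
\[
c_y(W-\varsigma)=-\frac{2\Omega K}{\pi W(W-2\varsigma)},\qquad \nu_1\mu_2+\nu_2\mu_1=\nu_1(W-2\varsigma)+\varsigma W .
\]
Their sum is $G(\nu_1)$, and exchanging the photons gives $\M_{yx}=G(\nu_2)$. For $N\gg1$, $G\simeq2\kappa/[\pi(\nu-1)^2]$ and $\nu_{1,2}-1=\Omega(1\pm t)/2$. This gives Eq.~(\ref{eq:Ct}).

\paragraph{Yield.}
Electron $l$ carries the phase $e^{i(\omega_\Sigma\tau_l-\bm Q\cdot\bm x_l)}$ from $U_1U_2$. Its mean over the beam is Eq.~(\ref{eq:F}). Write $\bm k_1=\omega_1\bm Q/\omega_\Sigma+\bm q$ and $\bm k_2=\omega_2\bm Q/\omega_\Sigma-\bm q$, a change of variables with unit Jacobian. At $\omega_\Sigma=\omega_b$, Eq.~(\ref{eq:psi}) gives
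\begin{equation}\label{eq:pm}
k_u(\nu_1+\nu_2-W)=\frac{Q^2}{2\omega_b}+\frac{\omega_bq^2}{2\omega_1\omega_2}-k_u\vartheta .
\end{equation}
For large $L$, the squared $z$ integral in Eq.~(\ref{eq:M}) is $2\pi L$ times the delta function of this mismatch. The remaining integrals are as follows.
\begin{itemize}
\item The $\bm q$ integral gives $4\pi^2L\omega_1\omega_2/\omega_b$ if $Q^2<2\omega_bk_u\vartheta$, and zero otherwise.
\item The $\bm Q$ integral of $e^{-Q^2\sigma^2}$ over this disk gives $(\pi/\sigma^2)(1-e^{-2\vartheta/\chi})$.
\item The $\omega_\Sigma$ integral gives $2\pi|b|^2/T$.
\end{itemize}
Multiplying these by $N_e^2e^4\|\M\|^2/[E^2(2\pi)^64\omega_1\omega_2]$, with $e^2/E=4\pi r_e/\gamma$, yields Eq.~(\ref{eq:dN}). In the accepted band, $\|\M\|^2\simeq2M_0^2$ and $\omega_1$ spans an interval $\eta\Omega\omega_r/2$. Equation~(\ref{eq:N}) follows.

\paragraph{Concurrence over the cone.}
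We expand at fixed $K$ for small $\Omega$, $t$ and angles. For Eq.~(\ref{eq:u}),
\[
\psi_a=\nu_a\phi-2w_a\bm\Theta_a\!\cdot\!\bm r,\qquad \bm r=K\big(\sin\phi,\ f(1-\cos\phi)\big).
\]
Let $\bm C_a(\mu)$ be the Fourier coefficients of $\bm B_ae^{-2iw_a\bm\Theta_a\cdot\bm r}$. Then
\[
\bm Y_ae^{i\psi_a}=2w_a\sum_\mu\frac{\bm C_a(\mu)}{\nu_a-\mu}\,e^{i(\nu_a-\mu)\phi}.
\]
Only the product of two resonant denominators is of order $\Omega^{-2}$, so
\[
\M_{ij}\simeq-\frac{4}{1+K^2}\sum_\mu\frac{C_{1i}(\mu)\,C_{2j}(W-\mu)}{(\nu_1-\mu)^2}.
\]
Put $\zeta_a=2w_aK\Theta_{ay}=k_{ay}y_0$. To first order in the angles, $\bm C_a$ is the Fourier transform of
\[
\bm u-i\zeta_af\bm u-\bm\Theta_a-2iw_aK\,\bm u\,(\Theta_{ax}\sin\phi-\Theta_{ay}f\cos\phi).
\]
The last two terms have carrier frequencies $0$ and $\pm2$, so their coefficients near $\mu=1$ are smaller by a factor of order $\Omega$. The resonant part of $\bm u$ is $(K/2)(1,if)e^{-i\phi}$. On this vector, multiplication by $-if$ acts as the matrix $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The first-order effect of the angles at fixed $\nu_a$ is therefore $\M\to(1+\zeta_1J)\,\M\,(1+\zeta_2J)^{\mathsf T}$. With Eq.~(\ref{eq:G}) and $\zeta_1+\zeta_2=Q_yy_0$, this gives
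\[
\M\simeq M_0\begin{pmatrix}-Q_yy_0&1-2t\\ 1+2t&Q_yy_0\end{pmatrix}.
\]
Because the state is exactly $|\Psi^+\rangle$ at $t=0$ on the axis, the omitted terms affect the fidelity only at higher order. The fidelity of the mixed state is thus $\mathcal F\simeq1-4\overline{t^2}-y_0^2\,\overline{Q_y^2}$, where the bars now also average over the band.

By Eq.~(\ref{eq:psi}),
\[
t\simeq\frac{\omega_1-\omega_2}{\Omega\omega_r}+\frac{2\,\bm Q\cdot\bm q}{\Omega k_u\omega_b}.
\]
Equation~(\ref{eq:pm}) gives $q^2\le k_u\omega_b\vartheta/2$, and the Gaussian weight gives $\overline{Q^2}=2\overline{Q_y^2}\le1/\sigma^2$. Averaging over the direction of $\bm q$, we find $\overline{t^2}\le\eta^2/3+\vartheta\chi/\Omega^2$. Every two-qubit state obeys $\C\ge2\mathcal F-1$~\cite{verstraete}, and Eq.~(\ref{eq:C}) follows.

\paragraph{End sections.}
Fix a compact set of photon modes with $1<\nu<1+\Omega$. Let $\bm u_0$ be the field of Eq.~(\ref{eq:u}), and let $\bm u_1=\sqrt2K\cos[(1+2\Omega)\phi]\,\hat{\bm x}$. The entrance has two stages. Each is controlled by a smooth function of $\xi=\phi/\ell$ whose derivatives all vanish at the junctions.
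\begin{enumerate}
\item The amplitude of $\bm u_1$ rises from zero to its full value. The local value of $\nu$ stays between $0$ and $1+\Omega$, while the local lines are the multiples of $1+2\Omega$.
\item The field is $\bm u_1\cos\lambda+\bm u_0\sin\lambda$, with $\lambda$ rising from $0$ to $\pi/2$. Since $\langle\bm u_0\!\cdot\!\bm u_1\rangle=0$, the mean square remains $K^2$. Hence $\nu$ is constant and avoids $\Omega\mathbb Z$.
\end{enumerate}
The exit runs through the same stages in reverse.

At no point does $\nu$ meet a local line. The equations
\[
(-i\partial_\phi+\psi')\bm Y^{(0)}=2w\bm B,\qquad(-i\partial_\phi+\psi')\bm Y^{(n)}=i\partial_\xi\bm Y^{(n-1)}
\]
therefore have unique solutions that are periodic in $\phi$ and smooth in $\xi$. The solutions join smoothly between the stages, because $1+2\Omega$ is a multiple of $\Omega$. For any $p$, the sum $\bm Y=\sum_{n\le p}\ell^{-n}\bm Y^{(n)}$ satisfies
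\[
2w\bm Be^{i\psi}=-i\frac{d}{d\phi}\big(\bm Ye^{i\psi}\big)+i\,\ell^{-p-1}e^{i\psi}\,\partial_\xi\bm Y^{(p)}.
\]
The total derivative leaves only the free-motion terms at infinity, which do not radiate. The remainder is supported on a length of order $\ell$. The one-photon amplitude is thus $O(\ell^{-p})$ for every $p$, uniformly over the chosen modes and independently of $L$.

\paragraph{Collective response.}
Setting $\nu_2=-\nu_1$ in Eq.~(\ref{eq:axis}) gives the forward-scattering amplitude. A beam of density $n_e$ then shifts the photon wave number by $\Delta k=-e^2n_e\M/(2\omega E)$.

For an ordinary helical undulator, $\M\simeq2\kappa/(\nu-1)^2$. This gives $\Delta k\,[k_u(\nu-1)]^2=-(2\rho k_u)^3$, with $\rho^3=K^2e^2n_e/(16m\gamma^3k_u^2)$. It is the off-resonant form of the cubic FEL dispersion relation~\cite{huang}, and provides an independent check of Eq.~(\ref{eq:axis}).

For Eq.~(\ref{eq:u}), the larger eigenvalue at the pair frequency is about $4\kappa/\Omega^2$. At the beam center, $|\Delta k|L\simeq4\kappa r_eN_eL/(\gamma\omega_1T\sigma^2\Omega^2)$, which is the refractive phase quoted above.

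\section*{Data availability}
No experiments or simulations were performed. All numbers follow from the formulas in the text.

\end{document}
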